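\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\GGG}{\mathbb G}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs dynamics for the exponential NLS]
{Gibbs dynamics for the exponential Schr\"odinger equation by truncation in amplitude}
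\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of T.~Robert on the Gibbs measure for the equation $i\dt u+(-\Delta)^{\al/2}u+2\gamma\be e^{\be|u|^2}u=0$ on a closed Riemannian manifold of dimension $d<\al$. (i) The focusing measure is shown to have infinite mass, for every mass cut-off, by one deterministic shift and convexity. (ii) We cut off the nonlinearity in amplitude, which makes the equation globally Lipschitz on $L^2$, and remove the cut-off by one moment estimate. In the defocusing case this gives a global flow preserving the Gibbs measure, with uniqueness among bounded solutions. The argument works on every closed manifold, for all $\al>d$ and all $\be>0$, which goes beyond the original statements. (iii) On the circle, for $1+\frac{\sqrt2}2<\al\le2$, we recover Robert's description of the solution by a paralinearization, without multilinear estimates.
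\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation}
Let $\M$ be a closed Riemannian manifold of dimension $d\ge1$, and let $\al>d$, $\be>0$, $\gamma\in\R$. We consider
\begin{equation}\label{NLS}
i\dt u+Lu+f(u)=0,\qquad L=(-\Delta)^{\frac\al2},\qquad f(z)=2\gamma\be e^{\be|z|^2}z.
\end{equation}
This equation formally conserves the mass $\frac12\|u\|_{L^2}^2$ and the energy
\[
\tfrac12\jb{Lu,u}+\gamma V(u),\qquad V(u)=\int_\M e^{\be|u|^2}dx.
\]
It is defocusing for $\gamma>0$. By a \emph{bounded solution} on a compact interval $I\ni0$ we mean a function $u\in C(I;L^2)\cap L^\infty(I\times\M)$ which solves \eqref{NLS} in the sense of distributions. Equivalently, $u$ satisfies
\[
u(t)=e^{itL}u(0)+i\int_0^te^{i(t-t')L}f(u(t'))\,dt'.
\]

The study of Gibbs measures for Schr\"odinger equations goes back to Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{Bo}; see also \cite{McK,Zh}. For fractional dispersion and power nonlinearities we refer to Sun and Tzvetkov \cite{ST}, and to Liang and Wang \cite{LW}, who reached all $\al>1$ for the cubic equation on the circle by means of random averaging operators. The Gibbs measure for \eqref{NLS} was studied by Robert \cite{R}. The later papers \cite{CM,LS} on the exponential nonlinearity use other invariant measures, and we know of no second proof of the results of \cite{R}. Our aim is to prove these results by a short argument.

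\subsection{The Gibbs measure}
Let $(\varphi_n)_{n\ge0}$ be an orthonormal basis of $L^2(\M)$ with $-\Delta\varphi_n=\lambda_n^2\varphi_n$, $\lambda_n\ge0$, and let $\Pi_{\le N}$ be the orthogonal projector on the modes $\lambda_n\le N$. We denote by $\mu$ the law in $L^2(\M)$ of
\begin{equation}\label{mu}
\sum_{n\ge0}\frac{g_n}{(1+\lambda_n^\al)^{1/2}}\,\varphi_n,
\end{equation}
where the real and imaginary parts of the $g_n$ are independent standard Gaussians. Formally, $d\mu=c\,e^{-\frac12\jb{(1+L)u,u}}du$. The regularity threshold of the series \eqref{mu} is
\[
s_*=\frac{\al-d}2>0.
\]

\begin{theorem}\label{THM:measure}
Let $d\ge1$, $\al>d$ and $\be>0$.

\noindent\textup{(i) (Defocusing case)} If $\gamma>0$, then $Z=\int e^{-\gamma V}d\mu\in(0,1]$, and
\[
d\rho=Z^{-1}e^{-\gamma V}d\mu
\]
is a probability measure on $H^s(\M)$, $s<s_*$, equivalent to $\mu$. It is the limit in total variation of the probability measures $Z_N^{-1}e^{-\gamma V(\Pi_{\le N}u)}d\mu(u)$ as $N\to\infty$.

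\noindent\textup{(ii) (Focusing case)} If $\gamma<0$, then $\int\mathbf 1_{\{\|u\|_{L^2}\le K\}}e^{-\gamma V(u)}d\mu(u)=\infty$ for every $K>0$.
\end{theorem}

This is \cite[Theorem 1.1]{R}. Part (i) is routine. Part (ii) is proved in \cite{R} through the Bou\'e--Dupuis formula with a random drift, a deterministic shift in the manner of \cite{LRS} being proposed there only for large $K$. We shall see that a deterministic shift suffices for every $K$, because $V$ is convex.

\subsection{The flow and the invariance of the measure}
In the next statement, $B^s$ is the Besov-type space defined in \eqref{Bs}. It embeds in $H^s(\M)\cap C(\M)$.

\begin{theorem}\label{THM:flow}
Let $d\ge1$, $\al>d$, $\be>0$ and $\gamma\in\R$.

\noindent\textup{(i) (Uniqueness and local existence)} Two solutions of \eqref{NLS} bounded by $R$ satisfy
\begin{equation}\label{Lip}
\|u(t)-\tilde u(t)\|_{L^2}\le e^{C_R|t|}\|u(0)-\tilde u(0)\|_{L^2}.
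\end{equation}
For $\mu$-almost every $u_0$ there are $T>0$ and a solution with datum $u_0$ which belongs to $C([-T,T];B^s)$ for all $0<s<s_*$. If $s>\frac d2$, then for every $u_0\in H^s$ there are $T>0$ and a unique solution in $C([-T,T];H^s)$.

\noindent\textup{(ii) (Global flow and invariance)} If $\gamma>0$, there is a Borel set $\Sigma$ with $\mu(\Sigma)=\rho(\Sigma)=1$ such that each $u_0\in\Sigma$ is the datum of a solution $t\mapsto\Phi(t)u_0$ which belongs to $C(\R;B^s)$ for all $0<s<s_*$. For all $t,t'\in\R$ and all $\rho$-measurable $A\subset\Sigma$,
\[
\Phi(t)\Sigma=\Sigma,\qquad\Phi(t+t')=\Phi(t)\Phi(t'),\qquad\rho(\Phi(t)A)=\rho(A).
\]
\end{theorem}

Theorem~\ref{THM:flow} contains both parts of \cite[Theorem 1.3]{R}. The first part of that theorem provides, for $\be$ below a threshold, a random distributional solution in $C(\R;H^s)$ with law $\rho$ at each time, without uniqueness. One can take for it the random variable $u_0\mapsto\Phi(\cdot)u_0$ on $(\Sigma,\rho)$. The second part provides a measure-preserving flow when $\al>2d$ and $\be$ is small.

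Here is the idea of the proof. After $f$ has been cut off outside $\{|z|\le R\}$, the equation has a global flow on $L^2$ and an invariant Gibbs measure $\nu_R$, for elementary reasons. Invariance shows that its trajectories are almost surely continuous in $L^\infty$. They solve \eqref{NLS} until their amplitude reaches $R$, which gives local existence. For $\gamma>0$ the estimate is uniform in $R$, which gives global existence. No condition on $\be$ arises, since we only need moments of the potential energy under the \emph{Gibbs} measure, and $y^pe^{-y}$ is bounded for $y\ge0$. This one argument replaces the compactness method, the probabilistic contraction and the two globalization procedures of \cite{R}.

The ingredients have a history. Invariant measures for Schr\"odinger equations whose nonlinearity is Lipschitz on $L^2$ were studied by Zhidkov \cite{Zh}. Using invariance in place of a conservation law is the idea of \cite{Bo}. Space-time regularity of stationary solutions is obtained in \cite{McK,Van,BTT}, and also in \cite[Section 3]{R}. The closest method is that of Bourgain and Bulut \cite{BB}, as implemented in \cite{ST}, where bounds propagated by invariance are used to compare Galerkin approximations; see also \cite{BS}. According to \cite[Remark 1.4]{R}, that method appears to break down for \eqref{NLS}. With a cut-off in amplitude there is no error to propagate: two approximations coincide as long as they stay below both cut-offs.

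On the circle, \cite{R} also describes the solution in terms of a gauge transform $\GGG$ and the spaces $X^{s,b}(T)$, both recalled in Subsection~\ref{SUB:gauge}.

\begin{theorem}\label{THM:circle}
Let $\M=\T=\R/2\pi\Z$, $1+\frac{\sqrt2}2<\al\le2$, $\be>0$ and $\gamma\in\R$. There are $s_1,b>\frac12$ with the following properties.

\noindent\textup{(i) (Local statement)} For $\mu$-almost every $u_0$ there is $T>0$ such that \eqref{NLS} has exactly one solution with datum $u_0$ in the class
\begin{equation}\label{class}
\GGG^{-1}\big(e^{itL}u_0+X^{s_1,b}(T)\big).
\end{equation}

\noindent\textup{(ii) (Global statement)} If $\gamma>0$, this holds for every $u_0\in\Sigma$ and every $T>0$, and the solution is given by the $\rho$-preserving flow $\Phi$ of Theorem~\ref{THM:flow}.
\end{theorem}

This is \cite[Theorem 1.5]{R}, with no smallness assumption on $\be$. The gauge, the range of $\al$ and the non-resonance inequalities behind it are taken from \cite{R}. The proof there expands $f$ in a power series and estimates every multilinear term, keeping track of the degree. Since we already have a H\"older continuous solution, Taylor's formula at first order is enough.

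\begin{remark}[Conventions]\label{REM:conv}
As printed, \cite{R} has the opposite sign in front of $f$, the weights $\jb{\lambda_n}^\al=(1+\lambda_n^2)^{\al/2}$ instead of $1+\lambda_n^\al$, and $\mathbb E|g_n|^2=1$. In a statement about invariance, the measure has to be built from the conserved quantities of the equation; for instance, with the printed sign the conserved energy contains $-\gamma V$. We have matched the conventions so that $\rho$ is formally $e^{-\text{mass}-\text{energy}}du$ and $\gamma>0$ is defocusing, as intended in \cite{R}.

Sections~\ref{SEC:measure} and~\ref{SEC:flow} only use that $1+L$ is diagonal in the basis $(\varphi_n)$, with eigenvalues comparable to $\jb{\lambda_n}^\al$, and that these eigenvalues are the weights in \eqref{mu}. One may therefore keep the measure of \cite{R} and adjust $L$ instead. In particular, Theorem~\ref{THM:measure} holds with the printed conventions.

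So does Theorem~\ref{THM:circle}~(i). Indeed, the sign and the variance of $g_n$ are absorbed by changing $(\be,\gamma)$ and multiplying $u$ by a constant. On $\T$ the two choices of weights give equivalent measures by Kakutani's theorem, because $\jb n^\al/(1+|n|^\al)-1$ is square summable.
\end{remark}

\section{The Gaussian measure and the Gibbs measure}\label{SEC:measure}
We collect what is needed about $\M$ and $\mu$, and then prove Theorem~\ref{THM:measure}.

\subsection{Preliminaries}
We use the upper bound in the local Weyl law \cite{Hor},
\begin{equation}\label{Weyl}
\sup_{x\in\M}\sum_{\lambda_n\le N}|\varphi_n(x)|^2\les N^d,\qquad N\ge1,
\end{equation}
and the Sobolev inequality $\|h\|_{L^\infty}\les\|(1-\Delta)^{\eps/2}h\|_{L^p}$ for $1<p<\infty$ and $\eps p>d$.

For dyadic $N\in\{1,2,4,\dots\}$, set $\Pi_N=\Pi_{\le N}-\Pi_{\le N/2}$ if $N\ge2$, and $\Pi_1=\Pi_{\le1}$. By \eqref{Weyl} and the Cauchy--Schwarz inequality, the kernel of $\Pi_N$ is $O(N^d)$, so
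\begin{equation}\label{L1}
\|\Pi_Nh\|_{L^\infty}\les N^d\|h\|_{L^1}.
\end{equation}
For $s>0$, let $B^s$ be the space of $u\in L^2$ for which
\begin{equation}\label{Bs}
\|u\|_{B^s}=\sum_{N\text{ dyadic}}N^s\|\Pi_Nu\|_{L^\infty}
\end{equation}
is finite. Then $B^s\subset H^s\cap C(\M)$ and $\|u\|_{L^\infty}\le\|u\|_{B^s}$. As $\Pi_N$ has finite rank, each term of \eqref{Bs} is a continuous seminorm on $L^2$. Hence $\|\cdot\|_{B^s}$ is lower semicontinuous on $L^2$, and a path which is continuous in $L^2$ and bounded in $B^s$ is continuous in $B^{s'}$ for $0<s'<s$. The Borel $\sigma$-algebras of $L^2$ and $H^s$ are both generated by the coordinates $\jb{u,\varphi_n}$, so measurability may be checked in $L^2$.

\begin{lemma}\label{LEM:Gauss}
Let $0<r<s_*$ and $1\le p<\infty$. Let $N$ be dyadic, and let $A\varphi_n=a_n\varphi_n$ with $|a_n|\le1$ for $\lambda_n\le N$. Then, uniformly in $N$ and $A$,
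\[
\Big(\int\|A\Pi_Nu\|_{L^\infty}^p\,d\mu(u)\Big)^{1/p}\les N^{-r}.
\]
In particular, $\|u\|_{B^s}$ and $\|u\|_{L^\infty}$ have finite moments of all orders under $\mu$, for $0<s<s_*$.
\end{lemma}

\begin{proof}
Let $\eps=s_*-r$. We may assume $p>\max(1,d/\eps)$. For each $x$, the variable $(1-\Delta)^{\eps/2}A\Pi_Nu(x)$ is a centered Gaussian, with variance $\les N^{2\eps-\al+d}=N^{-2r}$ by \eqref{Weyl}. Its $p$-th moment is thus $\les N^{-rp}$. Integrate in $x$ and apply the Sobolev inequality. For the last assertion, take $A=1$ and $r>s$, and sum over $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:measure}}
(i) Lemma~\ref{LEM:Gauss} shows that $\mu(H^s\cap L^\infty)=1$ for $s<s_*$. Applied with $A=1-\Pi_{\le N}$ and summed over the dyadic blocks above $N$, it gives $\int\|u-\Pi_{\le N}u\|_{L^\infty}d\mu\to0$. Now $V$ is finite and continuous on $L^\infty$. So $0<e^{-\gamma V}\le1$ almost surely, and $e^{-\gamma V(\Pi_{\le N}u)}\to e^{-\gamma V(u)}$ in measure. These functions are bounded by $1$, hence the convergence holds in $L^1(\mu)$. This proves (i).

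\smallskip
(ii) The ball $B=\{\|u\|_{L^2}\le K/2\}$ has positive measure. Indeed, the events $\{\|\Pi_{\le N}u\|_{L^2}\le K/4\}$ and $\{\|u-\Pi_{\le N}u\|_{L^2}\le K/4\}$ are independent, and both have positive probability for large $N$.

Take $h\in C^\infty(\M)$ with $\|h\|_{L^2}=K/2$, and put $\ell(u)=\operatorname{Re}\jb{(1+L)h,u}$. The Cameron--Martin formula (see \cite{Bog}) states that
\[
\int\psi\,d\mu=\int\psi(h+u)\,e^{-\ell(u)-\frac12\ell(h)}d\mu(u)
\]
for measurable $\psi\ge0$. Therefore
\[
\int\mathbf 1_{\{\|u\|_{L^2}\le K\}}e^{|\gamma|V}d\mu
\ge\int_Be^{|\gamma|V(h+u)-\ell(u)-\frac12\ell(h)}d\mu(u)
\ge\mu(B)\,e^{|\gamma|V(h)-\frac12\ell(h)}.
\]
The last step holds because the integrand is convex in $u$, while $B$ and $\mu$ are invariant under $u\mapsto-u$. (This is the classical symmetrization used for the Gaussian measure of a shifted ball.)

In a coordinate chart, choose $h(x)=c_\delta\phi(x/\delta)$, where $\phi$ is a bump function equal to $1$ near $0$ and $c_\delta\sim\delta^{-d/2}$ is fixed by $\|h\|_{L^2}=K/2$. Then $V(h)\gtrsim\delta^de^{c\delta^{-d}}$ for some $c>0$, whereas $\ell(h)\les\|h\|_{H^k}^2\les\delta^{-2k}$ for an integer $k\ge\al/2$. Letting $\delta\to0$ proves (ii).\qed

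\section{Invariance of the Gibbs measure for all dispersions $\al>d$}\label{SEC:flow}
This section contains the proof of Theorem~\ref{THM:flow}. We introduce the truncated flow in Subsection~\ref{SUB:trunc}, estimate its trajectories in Subsection~\ref{SUB:key}, and remove the truncation in Subsection~\ref{SUB:end}. From now on, $\chi:\R\to[0,1]$ is smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\subsection{Truncation in amplitude}\label{SUB:trunc}
For $R>0$ and $z\in\C\simeq\R^2$, set
\[
F_R(z)=\gamma\exp\Big(\be\int_0^{|z|^2}\chi(y/R^2)\,dy\Big),\qquad
f_R(z)=\nabla F_R(z)=2\be\,\chi(|z|^2/R^2)\,F_R(z)\,z,
\]
and define
\[
W_R(u)=\int_\M F_R(u)\,dx,\qquad d\nu_R=e^{-W_R}d\mu.
\]
The function $f_R$ is smooth and compactly supported, and equals $f$ on $\{|z|\le R\}$. The functional $W_R$ is bounded and continuous on $L^2$, so $\nu_R$ is a finite measure equivalent to $\mu$. We have $W_R(u)=\gamma V(u)$ if $\|u\|_{L^\infty}\le R$, and $0\le W_R\le\gamma V$ if $\gamma>0$. Since $F_R$ has constant sign,
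\begin{equation}\label{force}
\|f_R(u)\|_{L^1}\le2\be\|u\|_{L^\infty}|W_R(u)|.
\end{equation}

\begin{lemma}\label{LEM:trunc}
The equation $i\dt u+Lu+f_R(u)=0$ is globally well-posed in $L^2$. Its flow $\Phi_R(t)$ is $e^{C_R|t|}$-Lipschitz and preserves $\nu_R$.
\end{lemma}

\begin{proof}
The map $u\mapsto f_R(u)$ is globally Lipschitz on $L^2$, say with constant $C_R$, and $e^{itL}$ is unitary. Picard iteration and Gronwall's lemma give global existence, uniqueness in $C(I;L^2)$ on any interval $I\ni0$, and the Lipschitz bound.

Let $u_N$ solve the following ordinary differential equation in the range of $\Pi_{\le N}$:
\[
\dt u_N=i\big(Lu_N+\Pi_{\le N}f_R(u_N)\big),\qquad u_N(0)=\Pi_{\le N}u_0.
\]
It is Hamiltonian, so it preserves Lebesgue measure and $\frac12\jb{Lu_N,u_N}+W_R(u_N)$. It also preserves $\|u_N\|_{L^2}$, since $\bar zf_R(z)$ is real. Thus it preserves $e^{-W_R}(\Pi_{\le N})_*\mu$, and for bounded continuous $\psi:L^2\to\R$,
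\[
\int\psi(u_N(t))\,e^{-W_R(\Pi_{\le N}u_0)}d\mu(u_0)=\int\psi(\Pi_{\le N}u_0)\,e^{-W_R(\Pi_{\le N}u_0)}d\mu(u_0).
\]
With $u(t)=\Phi_R(t)u_0$, we have
\[
(u-u_N)(t)=(1-\Pi_{\le N})u(t)+i\int_0^te^{i(t-t')L}\Pi_{\le N}\big[f_R(u)-f_R(u_N)\big](t')\,dt'.
\]
The first term tends to $0$ in $L^2$, locally uniformly in $t$. So $u_N(t)\to u(t)$ by Gronwall's lemma, and dominated convergence gives
\begin{equation}\label{invR}
\int\psi(\Phi_R(t)u_0)\,e^{-W_R(u_0)}d\mu(u_0)=\int\psi(u_0)\,e^{-W_R(u_0)}d\mu(u_0).
\end{equation}
This is the claimed invariance.
\end{proof}

\subsection{A bound on the trajectories}\label{SUB:key}
The following estimate yields both the local and the global theory.

\begin{proposition}\label{PROP:key}
For $0<s<s_*$ and $T,R>0$,
\[
\int\sup_{|t|\le T}\|\Phi_R(t)u_0\|_{B^s}\,d\nu_R(u_0)\le C<\infty.
\]
If $\gamma>0$, the constant $C$ does not depend on $R$.
\end{proposition}

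\begin{proof}
Choose $r\in(s,s_*)$, and then $p>1$ with $\al/p<r-s$. The quantity
\[
\kappa=\sup_{u\in L^2}\,(1+|W_R(u)|)^pe^{-W_R(u)}
\]
is finite because $W_R$ is bounded. If $\gamma>0$, it is at most $\sup_{y\ge0}(1+y)^pe^{-y}$. The constants below depend on $R$ only through $\kappa$, by way of the inequality
\begin{equation}\label{dom}
(1+|W_R|)^p\,d\nu_R\le\kappa\,d\mu.
\end{equation}

For dyadic $N$, put
\[
Y_N(u)=\|\Pi_Nu\|_{L^\infty},\qquad D_N(u)=\|L\Pi_Nu\|_{L^\infty}+\|\Pi_Nf_R(u)\|_{L^\infty}.
\]
By \eqref{L1} and \eqref{force}, the last term is $\les N^d\|u\|_{L^\infty}|W_R(u)|$. Hence \eqref{dom} and Lemma~\ref{LEM:Gauss}, with $A=1$ and $A=N^{-\al}L$, give
\[
\|Y_N\|_{L^p(\nu_R)}\les N^{-r},\qquad\|D_N\|_{L^p(\nu_R)}\les N^{\al-r}+N^d\les N^{\al-r},
\]
where we used $r<\al-d$.

Let $u(t)=\Phi_R(t)u_0$. The path $\Pi_Nu(t)$ is $C^1$, and $\|\dt\Pi_Nu(t)\|_{L^\infty}\le D_N(u(t))$ by the equation. It follows that
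\[
\sup_{|t|\le T}Y_N(u(t))^p\le Y_N(u_0)^p+p\int_{-T}^TY_N(u(t))^{p-1}D_N(u(t))\,dt.
\]
We integrate in $u_0$, and use the invariance of $\nu_R$ and H\"older's inequality:
\[
\int\sup_{|t|\le T}Y_N(u(t))^p\,d\nu_R
\le\|Y_N\|_{L^p(\nu_R)}^p+2pT\|Y_N\|_{L^p(\nu_R)}^{p-1}\|D_N\|_{L^p(\nu_R)}\les N^{\al-rp}.
\]
As $\nu_R$ has mass at most $\kappa$, the integral in the statement is $\les\sum_NN^{s-r+\al/p}$, and this dyadic sum converges.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:flow}}\label{SUB:end}
Since $f_R=f$ on $\{|z|\le R\}$, any $u\in C(I;L^2)$ with $|u|\le R$ satisfies
\begin{equation}\label{same}
u\text{ solves \eqref{NLS} on }I\iff u(t)=\Phi_R(t)u(0)\text{ for all }t\in I.
\end{equation}

(i) The estimate \eqref{Lip}, and with it the uniqueness of bounded solutions, follows from \eqref{same} and Lemma~\ref{LEM:trunc}.

Next, apply Proposition~\ref{PROP:key} with $T=1$, all $R\in\N$ and all rational $s\in(0,s_*)$. As $\nu_R$ is equivalent to $\mu$, for $\mu$-almost every $u_0$ all the paths $\Phi_R(\cdot)u_0$, $R\in\N$, belong to $C([-1,1];B^s)$ for every $0<s<s_*$. Choose $R>\|u_0\|_{L^\infty}$. By continuity, $\|\Phi_R(t)u_0\|_{L^\infty}\le R$ on some interval $[-T,T]$, and there this path solves \eqref{NLS}.

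Finally, if $s>\frac d2$, then $H^s$ is an algebra contained in $L^\infty$. Being an entire series in $u$ and $\bar u$, the map $f$ is Lipschitz on bounded subsets of $H^s$. Picard iteration gives a solution in $C([-T,T];H^s)$, which is unique by \eqref{Lip}.

\smallskip
(ii) Let $\Sigma$ be the set of initial values of those solutions which belong to $C(\R;B^s)$ for all $0<s<s_*$. By uniqueness, the solution map $\Phi(t)$ is well defined on $\Sigma$. Time translates of such solutions are again such solutions, so $\Phi$ is a group of bijections of $\Sigma$. Moreover,
\[
\Sigma=\bigcap_{T\in\N}\ \bigcap_{s\in\mathbb Q\cap(0,s_*)}\ \bigcup_{R\in\N}E_{T,s,R},\qquad
E_{T,s,R}=\Big\{u_0:\sup_{|t|\le T}\|\Phi_R(t)u_0\|_{B^s}\le R\Big\}.
\]
The inclusion $\subset$ follows from \eqref{same}. Conversely, by \eqref{same}, each $u_0\in E_{T,s,R}$ has a solution on $[-T,T]$ which is bounded in $B^s$, and these solutions patch together by uniqueness.

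The sets $E_{T,s,R}$ are closed in $L^2$, so $\Sigma$ is Borel. From $W_R\le\gamma V$ we get $\rho\le Z^{-1}\nu_R$. Markov's inequality and Proposition~\ref{PROP:key} now give
\[
\rho(L^2\setminus E_{T,s,R})\le\frac{C(T,s)}{ZR}\longrightarrow0\qquad\text{as }R\to\infty.
\]
Thus $\rho(\Sigma)=1$, and also $\mu(\Sigma)=1$ since the two measures are equivalent.

For fixed $u_0\in\Sigma$ and $t\in\R$, we have $\Phi_R(t)u_0=\Phi(t)u_0$ and $W_R(u_0)=\gamma V(u_0)$ for all large $R$. In particular $\Phi(t)$ is Borel. Since $e^{-W_R}\le1$, we may let $R\to\infty$ in \eqref{invR}, which gives $\Phi(t)_*\rho=\rho$. As $\Phi(t)A=\Phi(-t)^{-1}A$, we conclude that $\rho(\Phi(t)A)=\rho(A)$ for all Borel sets $A\subset\Sigma$, and then for all $\rho$-measurable ones by completion.\qed

\section{Structure of the solutions on the circle}\label{SEC:circle}
We now prove Theorem~\ref{THM:circle}. Throughout, $\M=\T$, $1<\al\le2$ and $0<s<\frac{\al-1}2$. All the estimates of this section are deterministic.

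\subsection{Function spaces and the gauge}\label{SUB:gauge}
With $\hat v$ the space-time Fourier transform, the space $X^{\sigma,b}$ has the norm
\[
\|v\|_{X^{\sigma,b}}=\big\|\jb n^\sigma\jb{\tau-|n|^\al}^b\,\hat v(\tau,n)\big\|_{L^2_\tau\ell^2_n},
\]
and $X^{\sigma,b}(T)$ consists of the restrictions of its elements to $[-T,T]\times\T$. We need two standard linear facts \cite{GTV}: for $\frac12<b<1$ and $T>0$, we have $X^{\sigma,b}(T)\subset C([-T,T];H^\sigma)$ and
\begin{equation}\label{Duhamel}
\Big\|\int_0^te^{i(t-t')L}h(t')\,dt'\Big\|_{X^{\sigma,b}(T)}\les_T\|h\|_{X^{\sigma,b-1}}.
\end{equation}

We write $\CC^s$ for the space of bounded functions on $\R\times\T$ such that
\begin{equation}\label{Holder}
|v(t,x)-v(t',x')|\les|t-t'|^{s/\al}+|x-x'|^s.
\end{equation}
It is stable under products, composition with smooth functions, and averaging in $x$.

The derivative $\partial_zf(z)=2\gamma\be(1+\be|z|^2)e^{\be|z|^2}$ is real and depends only on $|z|$. With our sign convention, the gauge transform of \cite{R} is
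\[
\GGG u(t)=\exp\Big(-i\int_0^t\GG(u(t'))\,dt'\Big)u(t),\qquad\GG(u)=\frac1{2\pi}\int_\T\partial_zf(u)\,dx.
\]
It preserves $|u|$ and $u(0)$, and is inverted by changing the sign in the exponent. If $u$ is a bounded solution of \eqref{NLS}, then
\begin{equation}\label{gauged}
(i\dt+L)\GGG u+\NN(\GGG u)=0,\qquad\text{where }\NN(v)=f(v)-\GG(v)v.
\end{equation}
The gain of regularity comes from the next lemma, which we prove in Subsection~\ref{SUB:smooth}.

\begin{lemma}\label{LEM:smooth}
Suppose that $v$ has compact support in time, and that $v$ and $(i\dt+L)v$ belong to $\CC^s$. Then $\NN(v)\in X^{s_1,-s/\al}$ for every $s_1<\frac{2\al-1}\al s$.
\end{lemma}

\subsection{Proof of Theorem~\ref{THM:circle}}
For $\al>1$, the condition $\al>1+\frac{\sqrt2}2$ is equivalent to $\frac{2\al-1}\al\cdot\frac{\al-1}2>\frac12$. We can therefore fix
\[
0<s<\frac{\al-1}2,\qquad\frac12<s_1<\frac{2\al-1}\al s,\qquad b=1-\frac s\al\in\Big(\frac12,1\Big).
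\]
By Theorem~\ref{THM:flow}, it suffices to show the following: if $u\in C([-2T,2T];B^s)$ solves \eqref{NLS} with datum $u_0$, then $u$ belongs to the class \eqref{class} and is the only solution in it with this datum.

Bernstein's inequality, the equation and \eqref{L1} give, uniformly for $|t|\le2T$,
\[
|\Pi_Nu|\les N^{-s},\qquad|\partial_x\Pi_Nu|\les N^{1-s},\qquad|\dt\Pi_Nu|\les N^{\al-s}+N\les N^{\al-s}.
\]
Summing $N^{-s}\min(1,N|x-x'|+N^\al|t-t'|)$ over dyadic $N$, we see that $u$ satisfies \eqref{Holder} on $[-2T,2T]\times\T$. So does $\GGG u$, because the gauge factor is $C^1$ in time. Put $\eta(t)=\chi(t/T)$ and $v=\eta\,\GGG u$, extended by zero. Then $v\in\CC^s$, and by \eqref{gauged},
\[
(i\dt+L)v=i\eta'\,\GGG u-\eta\,\NN(\GGG u)\in\CC^s.
\]
Lemma~\ref{LEM:smooth} shows that $\NN(v)\in X^{s_1,b-1}$. For $|t|\le T$ we have
\[
\GGG u(t)-e^{itL}u_0=i\int_0^te^{i(t-t')L}\NN(v)(t')\,dt',
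\]
and this lies in $X^{s_1,b}(T)$ by \eqref{Duhamel}. Thus $u$ belongs to \eqref{class}.

Let $\tilde u$ be another solution in \eqref{class} with datum $u_0$. Then
\[
\GGG\tilde u-\GGG u\in X^{s_1,b}(T)\subset C([-T,T]\times\T).
\]
Since $|\tilde u|=|\GGG\tilde u|$, it follows that $\tilde u$ is a bounded solution, and $\tilde u=u$ by \eqref{Lip}.\qed

\subsection{Proof of the smoothing lemma}\label{SUB:smooth}
We write $\|\cdot\|_2$ for the norm of $L^2(\R\times\T)$, and allow constants to depend on $v$. For dyadic $N$, let $P_N$ be the Fourier multiplier $\chi(n/N)-\chi(2n/N)$, which is supported in $N/2\le|n|\le2N$. Set
\[
\Lambda=\tfrac1{16}N^{\al-1},\qquad\eps_N=N^{-s}\Lambda^{-s/\al}\sim N^{-\frac{2\al-1}\al s}.
\]
Since $\NN(v)\in L^2(\R\times\T)$, it is enough to prove that
\begin{equation}\label{goal}
\|P_N\NN(v)\|_{X^{0,-s/\al}}\les\eps_N
\end{equation}
when $N$ is so large that $\Lambda\ge1$. Note that $N^{-s}$ and $\Lambda^{-1}$ are then both at most $\Lambda^{-s/\al}$.

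\smallskip
\noindent\textbf{Step 1: linearization.} This step is a simple form of Bony's paralinearization \cite{Bony}. There is a real Schwartz function $k$ with integral zero such that
\begin{equation}\label{kernel}
P_Nh(x)=\int_\R k(y)\big[h(x-y/N)-h(x)\big]dy.
\end{equation}
The functions $v$, $(i\dt+L)v$ and $\NN(v)$ belong to $\CC^s$ and have compact support in time. Hence
\begin{equation}\label{basic}
\|P_Nv\|_2+\|(i\dt+L)P_Nv\|_2+\|P_N\NN(v)\|_2\les N^{-s}.
\end{equation}
Define
\[
a=\partial_zf(v)-\GG(v),\qquad c=\partial_{\bar z}f(v).
\]
These functions also belong to $\CC^s$ and have compact support in time. By the choice of the gauge, $a$ has mean zero in $x$. At a fixed time, with $\delta=v(x-y/N)-v(x)$, Taylor's formula reads
\[
\NN(v)(x-y/N)-\NN(v)(x)=a(x)\,\delta+c(x)\,\bar\delta+O(|y/N|^{2s}).
\]
Inserting this in \eqref{kernel}, we obtain
\begin{equation}\label{para}
\big\|P_N\NN(v)-a\,P_Nv-c\,\overline{P_Nv}\big\|_2\les N^{-2s}\le\eps_N.
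\end{equation}

\smallskip
\noindent\textbf{Step 2: localization.} Let $\tilde a$ and $\tilde c$ be the images of $a$ and $c$ under the multiplier $\chi(2\tau/\Lambda)\chi(8n/N)$. Their Fourier supports lie in $\{|\tau|\le\Lambda,\ |n|\le N/4\}$, and $\tilde a$ still has mean zero in $x$. This multiplier is a mollification at scale $\Lambda^{-1}$ in time and $N^{-1}$ in space, so \eqref{Holder} gives
\[
\|a-\tilde a\|_{L^\infty}+\|c-\tilde c\|_{L^\infty}\les\Lambda^{-s/\al}+N^{-s}\les\Lambda^{-s/\al}.
\]
Let $Q$ be the orthogonal projector on the frequencies $|\tau-|n|^\al|\le\Lambda$, and let $w=QP_Nv$. By Plancherel's theorem and \eqref{basic},
\[
\|P_Nv-w\|_2\le\Lambda^{-1}\|(i\dt+L)P_Nv\|_2\les\eps_N.
\]
Combining these two bounds with \eqref{basic} and \eqref{para}, we get
\begin{equation}\label{para2}
\|P_N\NN(v)-\tilde aw-\tilde c\bar w\|_2\les\eps_N.
\end{equation}

\smallskip
\noindent\textbf{Step 3: non-resonance.} We claim that $Q(\tilde aw)=Q(\tilde c\bar w)=0$. If $(\tau,n)$ lies in the Fourier support of $\tilde aw$, there is $m\in\Z$ with
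\[
|m|\ge N/2,\qquad1\le|n-m|\le N/4,\qquad\big|\tau-|m|^\al\big|\le2\Lambda.
\]
The integers $n$ and $m$ are distinct, have the same sign, and have modulus at least $N/4$. Hence $\big||n|^\al-|m|^\al\big|\ge\al(N/4)^{\al-1}\ge4\Lambda$, and so $\big|\tau-|n|^\al\big|\ge2\Lambda$. If $(\tau,n)$ lies in the Fourier support of $\tilde c\bar w$, then
\[
\tau-|n|^\al\le\tau\le2\Lambda-(N/2)^\al\le-2\Lambda.
\]
This proves the claim.

It now follows from \eqref{para2} that $\|QP_N\NN(v)\|_2\les\eps_N$. Together with \eqref{basic}, this yields
\[
\|P_N\NN(v)\|_{X^{0,-s/\al}}\les\|QP_N\NN(v)\|_2+\Lambda^{-s/\al}\|P_N\NN(v)\|_2\les\eps_N.
\]
This is \eqref{goal}, and Lemma~\ref{LEM:smooth} is proved.\qed

\end{document}
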